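\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Every Edge Picks Its Sampler: Short Proofs for\\
Edge Estimation with Local and Independent Set Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
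\maketitle

\begin{abstract}
Adar, Hotam and Levi (2026) proved that the number $m$ of edges in an
$n$-vertex graph can be $(1\pm\eps)$-approximated with an expected
$O\big(\min\big(\sqrt m,\sqrt{n/\sqrt m}\big)\cdot\eps^{-5/2}\log n\big)$
independent set, degree and neighbor queries, and that this is nearly optimal.
We give short, self-contained proofs of both bounds. The algorithm uses the
ratio of the endpoint degrees to assign each edge to one of two standard
samplers. This yields an unbiased estimator whose variance is bounded by one
application of Cauchy--Schwarz, and it improves $\eps^{-5/2}$ to $\eps^{-2}$.
The lower bound is a union bound over the queries made on one fixed graph.
\end{abstract}

\section{Introduction}

In the edge estimation problem, an algorithm has oracle access to a graph on
$n$ vertices and must approximate the number $m$ of its edges to within a
factor of $1\pm\eps$. The number of queries this takes depends on the oracle.
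In this paragraph and the next we ignore factors polynomial in $\log n$ and
$1/\eps$. With \emph{local} queries, which ask for the degree or for a neighbor
of a vertex, the complexity is $n/\sqrt m$~\cite{F06,GR08}. With
\emph{independent set} (IS) queries, introduced by Beame, Har-Peled,
Ramamoorthy, Rashtchian and Sinha~\cite{BHRRS20}, it is
$\min(\sqrt m,n/\sqrt m)$, as shown by Chen, Levi and Waingarten~\cite{CLW20}.

Adar, Hotam and Levi~\cite{AHL26} studied the \emph{hybrid} model, in which both
kinds of queries are available, and found that the term $n/\sqrt m$ drops to
its square root. Their algorithm divides the vertices into three degree classes
and discards the edges between some of the classes. Guesses of $m$ that are too
small are caught by a guard procedure, which has a four-case analysis and
relies on amortized edge enumeration. An iterative-deepening schedule controls
the expected cost. Their lower bound passes through an auxiliary problem on
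strings. We show that all of these components can be dispensed with.

\subsection{Our Results}

An \emph{$\eps$-estimator} is a randomized algorithm in the hybrid model that,
on every $n$-vertex graph, outputs a number in $[(1-\eps)m,(1+\eps)m]$ with
probability at least $2/3$. It is given $n$ and $\eps$, but not $m$.

\begin{theorem}[Upper Bound]\label{thm:upper}
For every $0<\eps<1$ there is an $\eps$-estimator whose expected number of
queries, on every graph with $m\ge1$ edges, is
\[
O\left(\min\left(\sqrt m,\sqrt{\frac{n}{\sqrt m}}\right)\cdot
\frac{\log n}{\eps^{2}}\right).
\]
\end{theorem}

This implies the main theorem of~\cite{AHL26}, which has $\eps^{5/2}$ in place
of $\eps^2$.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $0<\eps<1$ and $\gamma=\eps/(1-\eps)$. For every $1\le m\le\binom n2$ there
is a graph with $n$ vertices and $m$ edges on which the expected number of
queries of every $\eps$-estimator is at least
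\[
\frac1{48}\min\left(\sqrt m,\sqrt{\frac{n}{\gamma\sqrt m}}\right).
\]
\end{theorem}

For $\eps$ bounded away from $1$ we have $\gamma=\Theta(\eps)$, and this is the
lower bound of~\cite{AHL26}. Some dependence on $1-\eps$ is unavoidable: when
$\eps\ge1-1/n^2$, the number $1$ is a valid output for every graph that has an
edge, so one IS query suffices.

\subsection{Technical overview}

\subsubsection{Upper bound}

We give one algorithm for each term of the minimum and run the two side by
side.

For the term $\sqrt{n/\sqrt m}$, let $t$ be a guess for $\sqrt m$, and consider
an edge $uv$ with $\deg(u)\le\deg(v)$. There are two natural ways to sample it.
We can keep each vertex with probability $1/t$ and use IS queries to list the
surviving edges; then $uv$ contributes about $t^2+t\deg(v)$ to the variance of
the rescaled count. Or we can take a random vertex and a random neighbor of it,
hoping to get $u$ and then $v$; then $uv$ contributes about $n\deg(u)$. Once an
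edge is seen, two degree queries reveal which of $t\deg(v)$ and $n\deg(u)$ is
smaller, and we count the edge only if it came from the corresponding sampler.
The smaller quantity is at most the geometric mean $\sqrt{nt\deg(u)\deg(v)}$,
and these means sum to $O(\sqrt{nt}\,m^{3/2})$. For $t\approx\sqrt m$ the
relative variance is therefore $O(\sqrt{n/\sqrt m})$. No edge is discarded, so
the estimator is unbiased for every guess, and a standard halving search
removes the need to know $t$.

For the term $\sqrt m$, we color the vertices randomly with $t$ colors and
count the monochromatic edges, doubling $t$ until the count fits in a query
budget. An error at $t$ colors requires two independent events: the previous
round exceeded its budget, and the current round is inaccurate. Their
probabilities are $O(\eps^2m/t^2)$ and $O(t/(\eps^2 m))$. The unknown $m$
cancels in the product, so no guard is needed.

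\subsubsection{Lower bound}

As in~\cite{AHL26}, we hide a biclique behind a clique. However, we keep the
clique fixed and public, and we place one side of the biclique \emph{inside}
it. Every query then has at most two vertices such that its answer can change
only if one of them belongs to the biclique. Thus an IS query is worth no more
than two local queries, and a union bound completes the proof.

\subsection{Related work}

The closest work is~\cite{AHL26}, to which we owe the two bounds, the idea of
combining induced-subgraph sampling with neighbor sampling, and the
clique-and-biclique instance. We know of no other proof of its upper bound; the
subsequent edge sampler of Adar and Levi~\cite{AL26} uses that bound as a black
box.

Most of our tools are also known. Listing edges with $O(\log n)$ IS queries
apiece is due to Angluin and Chen~\cite{AC08}; see also~\cite{BHRRS20}. Random
coloring with a geometric search for the number of colors is how Beame
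\emph{et al.}~\cite{BHRRS20} obtained $\widetilde O(\sqrt m)$ IS queries, and
Pagh and Tsourakakis~\cite{PT12} used monochromatic edges earlier to count
triangles. Sampling an edge from its endpoint of lower degree is the method of
Eden, Ron and Seshadhri~\cite{ERS19}. Our halving search follows the one
presented by Eden and Seshadhri~\cite{ES26}, with an added bound on the
expected cost. Assigning each term of a sum to the sampler that suits it best
is familiar from multiple importance sampling~\cite{VG95}. The lower bound is
an argument of the randomized-certificate type~\cite{Aar08}.

What we add is the split by degree ratio and its variance bound, the product
argument for the coloring search, and the placement of the biclique. The proofs
below do not depend on any cited result.

\section{Preliminaries}

The input is a simple undirected graph $G=(V,E)$ with $V=[n]=\{1,\dots,n\}$ and
$m=|E|$. For $S\subseteq V$, let $e(S)$ be the number of edges with both
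endpoints in $S$. Random variables are set in boldface.

\begin{definition}[Hybrid model]
A \emph{degree query} at $v$ returns $\deg(v)$. A \emph{neighbor query} at $v$
returns a uniformly random neighbor of $v$, or reports that there is none. An
\emph{IS query} on $S\subseteq V$ reports whether $e(S)=0$.
\end{definition}

An IS query on $V$ detects the case $m=0$, so our algorithms assume $m\ge1$,
and hence $n\ge2$. For completeness, the following lemma is proved in
Appendix~\ref{apx:list}.

\begin{lemma}[\cite{AC08,BHRRS20}]\label{lem:list}
There are an explicit $\lambda=O(\log n)$ and a deterministic procedure that,
given $S\subseteq V$, lists the edges inside $S$ using at most
$1+\lambda e(S)$ IS queries.
\end{lemma}

\subsection{Classifying edges}

\begin{definition}
Fix a real number $1\le t\le n$. An edge $uv$ with $\deg(u)\le\deg(v)$ is
\emph{skewed} if $n\deg(u)<t\deg(v)$, and \emph{balanced} otherwise. Its
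\emph{weight} is
\[
w(uv)=\min\big(n\deg(u),\,t\deg(v)\big).
\]
Thus the weight is $n\deg(u)$ for a skewed edge and $t\deg(v)$ for a balanced
one.
\end{definition}

\begin{lemma}\label{lem:weight}
$\sum_{e\in E}w(e)\le\sqrt{2nt}\;m^{3/2}$.
\end{lemma}

\begin{proof}
We have $w(uv)^2\le nt\deg(u)\deg(v)$, and
$\sum_{uv\in E}\deg(u)\deg(v)\le\frac12\big(\sum_v\deg(v)\big)^2=2m^2$. By
Cauchy--Schwarz,
$\big(\sum_e w(e)\big)^2\le m\sum_e w(e)^2\le 2nt\,m^3$.
\end{proof}

\section{Upper Bound}

In this section we prove Theorem~\ref{thm:upper}. Throughout, $K=700/\eps^2$.

\subsection{Estimating $m$ (with advice)}

The advice is a number $1\le t\le n$. We make no assumption about how it
relates to $m$.

\begin{algo}[\textsf{Sample}$(t)$]\leavevmode
\begin{enumerate}
\item Put each vertex in $\bS$ independently with probability $1/t$. List the
edges inside $\bS$ and query the degrees of their endpoints. Let $\bX$ be $t^2$
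times the number of balanced edges inside $\bS$.
\item Draw a uniform vertex $\bu$. If it is not isolated, draw a random
neighbor $\bv$ of $\bu$ and query both degrees. Let $\bY=n\deg(\bu)$ if $\bv$
exists and $n\deg(\bu)<t\deg(\bv)$, and let $\bY=0$ otherwise.
\item Return $\bZ=\bX+\bY$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:sample}
\textsf{Sample}$(t)$ makes $O(1+(m/t^2)\log n)$ queries in expectation. Its
output satisfies $\bZ\ge0$,
\[
\E[\bZ]=m\qquad\text{and}\qquad\Var[\bZ]\le mt^2+3\sqrt{nt}\;m^{3/2}.
\]
\end{lemma}

\begin{proof}
Each edge lies inside $\bS$ with probability $1/t^2$. This gives the query
bound, by Lemma~\ref{lem:list}, and shows that $\E[\bX]$ is the number of
balanced edges. Disjoint edges lie inside $\bS$ independently, and two edges
that share one vertex both do so with probability $1/t^3$. Hence
\[
\Var[\bX]\le t^4\sum_{uv\text{ balanced}}
\left(\frac1{t^2}+\frac{\deg(u)+\deg(v)}{t^3}\right)
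\le mt^2+2\sum_{e\text{ balanced}}w(e).
\]
Since $t\le n$, the test in Step~2 is passed exactly when $\bu\bv$ is a skewed
edge and $\bu$ is its endpoint of lower degree. A given skewed edge $e$ is
drawn in this way with probability $1/w(e)$, and then $\bY=w(e)$. So $\E[\bY]$
is the number of skewed edges, and
\[
\Var[\bY]\le\E[\bY^2]=\sum_{e\text{ skewed}}w(e).
\]
Therefore $\E[\bZ]=m$. As $\bX$ and $\bY$ are independent,
$\Var[\bZ]\le mt^2+2\sum_{e\in E}w(e)$. Now apply Lemma~\ref{lem:weight} and
$2\sqrt2<3$.
\end{proof}

\subsection{Estimating $m$ in dense graphs}

The algorithms of this subsection and the next are correct on all graphs. Only
their costs depend on the density.

\begin{algo}[\textsf{Estimate-Dense}]
For $t=n,\,n/2,\,n/4,\dots$:
\begin{enumerate}
\item Let $\bA_t$ be the average of $\lceil K\sqrt{n/t}\,\rceil$ independent
runs of \textsf{Sample}$(t)$.
\item If $\bA_t\ge t^2$ or $t<2$, return $\bA_t$.
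\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:dense}
\textsf{Estimate-Dense} returns a $(1\pm\eps)$-approximation of $m$ with
probability at least $5/6$. Its expected number of queries is $O(B)$, where
$B=K\sqrt{n/\sqrt m}\,\log n$.
\end{lemma}

\begin{proof}
Think of all the $\bA_t$ as drawn in advance. Write $x=t/\sqrt m$; this
quantity starts above $1$ and halves in each round. By Lemma~\ref{lem:sample}
and $t\le n$, we have $\E[\bA_t]=m$ and
\begin{equation}\label{eq:var}
\Var[\bA_t]\le\frac{mt^2+3t\,m^{3/2}}{K}=\frac{(x^2+3x)\,m^2}{K}
\le\frac{7x\,m^2}{K}\qquad\text{whenever }x\le4.
\end{equation}

\emph{Correctness.} The output is correct unless $\bA_t\ge t^2$ in some round
with $x>4$, or $|\bA_t-m|>\eps m$ in some round with $x\le4$. (A round with
$t<2$ has $x\le 4$.) Apply Markov's inequality to the first kind of round, and
Chebyshev's inequality with~\eqref{eq:var} to the second. Summing over the
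rounds, the probability of error is at most
\[
\sum_{x>4}\frac1{x^2}+\sum_{x\le4}\frac{7x}{K\eps^2}
\le\frac1{12}+\frac{56}{700}<\frac16.
\]

\emph{Complexity.} By Lemma~\ref{lem:sample}, the expected cost of a round,
given that it is reached, is $O\big(B(x^{-1/2}+x^{-5/2})\big)$. Over the rounds
with $x>1/2$ this sums to $O(B)$. A round with $x\le1/2$ fails to return only
if $\bA_t<t^2\le m/4$. By Chebyshev's inequality and~\eqref{eq:var}, this has
probability at most $\frac{16}{9}\cdot\frac{7}{2K}<\frac1{100}$. Number these
rounds $j=0,1,2,\dots$. Round $j$ has $x>2^{-j-2}$, and by independence it is
reached with probability at most $100^{-j}$. So together they cost
$O\big(B\sum_{j\ge0}(2^{5/2}/100)^j\big)=O(B)$ in expectation.
\end{proof}

\subsection{Estimating $m$ in sparse graphs}

\begin{algo}[\textsf{Estimate-Sparse}]
For $t=1,2,4,\dots$:
\begin{enumerate}
\item Give each vertex a fresh, independent, uniform color from $[t]$.
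\item Apply Lemma~\ref{lem:list} to each of the $t$ color classes. Abandon the
round if it is about to exceed $t+\lambda Kt$ queries in total.
\item If the round was not abandoned, return $t$ times the number of edges
listed.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:sparse}
\textsf{Estimate-Sparse} returns a $(1\pm\eps)$-approximation of $m$ with
probability at least $5/6$. Its expected number of queries is
$O(K\sqrt m\log n)$.
\end{lemma}

\begin{proof}
Think of all the colorings as drawn in advance, and let $\bX_t$ be the number
of monochromatic edges in round $t$. Each edge is monochromatic with
probability $1/t$. These events are pairwise independent: given two edges, the
second has an endpoint outside the first, and we may reveal its color last.
Hence $\E[t\bX_t]=m$ and $\Var[t\bX_t]=(t-1)m$.

Round $t$ is abandoned only if $\bX_t>Kt$. In particular, the algorithm stops
at the latest when $Kt\ge m$. Markov's inequality for round $t/2$ and
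Chebyshev's inequality for round $t$ give, for $t\ge2$,
\[
\Pr[\text{round $t$ is reached}]\le\frac{4m}{Kt^2},
\qquad
\Pr\big[|t\bX_t-m|>\eps m\big]\le\frac{t}{\eps^2m}.
\]

\emph{Correctness.} An output in round $1$ is exact. A wrong output in round
$t\ge2$ requires both of the above events, and they are independent. So the
probability of error is at most
\[
\sum_{t=2,4,8,\dots}\frac{4m}{Kt^2}\cdot\frac{t}{\eps^2m}
=\frac{4}{K\eps^2}<\frac16.
\]

\emph{Complexity.} Round $t$ costs $O(Kt\log n)$ queries and is reached with
probability at most $\min(1,4m/t^2)$. The claim follows from
$\sum_{t=1,2,4,\dots}\min(t,4m/t)\le8\sqrt m$.
\end{proof}

\subsection{Estimating $m$ in all graphs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run \textsf{Estimate-Dense} and \textsf{Estimate-Sparse} in alternation, one
query at a time, and return the first answer produced. By
Lemmas~\ref{lem:dense} and~\ref{lem:sparse}, with probability at least $2/3$
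both would answer correctly if run to completion, and then the returned answer
is correct. If they would make $\bQ_1$ and $\bQ_2$ queries, the combination
makes at most $2\min(\bQ_1,\bQ_2)+1$. Finally,
$\E[\min(\bQ_1,\bQ_2)]\le\min(\E[\bQ_1],\E[\bQ_2])$, and the two lemmas give
the stated bound.
\end{proof}

\section{Lower Bound}

In this section we prove Theorem~\ref{thm:lower}. We first show that random
changes touching a clique are hard to notice, and then choose the changes.

\subsection{Hiding changes behind a clique}

\begin{lemma}\label{lem:hide}
Let $G$ be a fixed graph on $V$ with a clique $W$. Let $\bT\subseteq V$ be a
random set with $\Pr[v\in\bT]\le\delta$ for every $v$, and let $\bG'$ be a
random graph on $V$ such that, always,
\begin{enumerate}
\item[(i)] every vertex pair on which $G$ and $\bG'$ differ lies inside $\bT$
and meets $W$;
\item[(ii)] no number is a $(1\pm\eps)$-approximation of the edge counts of
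both $G$ and $\bG'$.
\end{enumerate}
Then every $\eps$-estimator makes at least $1/(6\delta)$ queries on $G$ in
expectation.
\end{lemma}

\begin{proof}
We assign at most two \emph{witnesses} to each query. The witness of a local
query at $v$ is $v$. The witnesses of an IS query on $S$ are the two smallest
vertices of $S\cap W$, or all of $S\cap W$ if it has fewer than two.

Suppose that no witness of a query is in $\bT$. Then by~(i) the query behaves
identically in $G$ and $\bG'$. Indeed, for a local query, $v$ has the same
neighbors in both graphs. For an IS query with two witnesses, these are
adjacent in both graphs. For an IS query with fewer witnesses, $S$ misses
$W\cap\bT$ and so contains no changed pair.

Run the estimator on $G$, independently of $(\bT,\bG')$, and let $\bQ$ be its
number of queries. Couple this with a run on $\bG'$ that has the same coins and
receives the same answers until some query has a witness in $\bT$. The run on
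$G$ determines at most $2\bQ$ witnesses, so by a union bound the two outputs
differ with probability at most $2\delta\,\E[\bQ]$. On the other hand, both
outputs are correct with probability at least $1/3$, and then they differ
by~(ii).
\end{proof}

\subsection{The hard instance}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k\ge2$ be the largest integer with $\binom k2\le m$. Then
$k^2/4\le m<k^2$. Let $G$ consist of a clique on $W=[k]$, together with
$m-\binom k2<k$ edges from vertex $k+1$ to $W$ (there are none if $k=n$). Set
\[
\rho=4\sqrt{\gamma k/n},\qquad\delta=\rho+2/k,\qquad
R=\min\Big(\sqrt m,\sqrt{n/(\gamma\sqrt m)}\Big).
\]
Since $\delta\le(4\sqrt2+2)/R<8/R$, it suffices to find $\bT$ and $\bG'$ as in
Lemma~\ref{lem:hide}.

If $\delta\ge1$, take $\bT=V$ and let $\bG'$ have no edges. Otherwise, let
$\bH$ be a uniformly random subset of $W$ of size
$\lfloor\delta k\rfloor\ge\rho k+1$, and proceed as follows.
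\begin{itemize}
\item If $n\ge3k$, then the set $U=\{k+2,\dots,n\}$ of isolated vertices has
size at least $n/2\ge k$. Let $\bL$ be a uniformly random subset of $U$ of size
$\lfloor\delta|U|\rfloor\ge\rho n/2$. Put $\bT=\bH\cup\bL$, and form $\bG'$ by
adding all edges between $\bH$ and $\bL$. This adds at least
$\rho^2kn/2=8\gamma k^2>2\gamma m$ edges.
\item If $n<3k$, put $\bT=\bH$, and form $\bG'$ by deleting all edges inside
$\bH$. This deletes at least $\rho^2k^2/2=8\gamma k^3/n>2\gamma m$ edges.
\end{itemize}
In both cases $\Pr[v\in\bT]\le\delta$ for all $v$, and (i) holds. The two edge
counts $a<b$ satisfy $a\le m$ and $b-a>2\gamma m$. Hence
$(1-\eps)b>(1-\eps)a+2\eps m\ge(1+\eps)a$, which is~(ii).
\end{proof}

\appendix

\section{Listing Edges with $O(\log n)$ Queries Each}\label{apx:list}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Query $S$, and stop if it is independent. Otherwise perform two steps.

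\emph{Step 1: find a maximal independent subset.} Start with $I=S$, in
increasing order. While $I$ is not independent, find its shortest
non-independent prefix by binary search, and remove the last vertex $v$ of that
prefix from $I$. The vertices before $v$ form an independent prefix, so none of
them is removed later, and one of them is adjacent to $v$. At the end, $I$ is
independent and every vertex of $S\setminus I$ has a neighbor in $I$. This step
takes $O(|S\setminus I|\log n)$ queries.

\emph{Step 2: list the edges that meet $I$.} For $v\in S\setminus I$ and
$J\subseteq I$, an IS query on $J\cup\{v\}$ tells whether $v$ has a neighbor in
$J$. So binary search finds the neighbors of $v$ in $I$ one after another, with
$O(\log n)$ queries each. Do this for every $v\in S\setminus I$.

The two steps list some number $r\ge|S\setminus I|\ge1$ of edges, using
$O(r\log n)$ queries including the initial one. The edges not yet listed are
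exactly those inside $S\setminus I$, and we recurse on that set. Every edge is
listed once, and the last call costs one query, so the total is
$1+O(e(S)\log n)$.
\end{proof}

\end{document}
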